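# Persuaded Search with Private Signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** A broker sells information about each good to a sequential searcher and cannot commit beyond the current period. She is known to extract the full surplus when he has no information of his own. We give the searcher a private signal about each good and let the broker screen him with arbitrary menus. A stationary equilibrium exists. Under regularity conditions, payoffs in all stationary equilibria converge, as frictions vanish, to an asymmetric Nash bargaining solution. The searcher's relative weight is the tail index of his signal's likelihood ratio. Diluting the signal leaves this index unchanged, so arbitrarily weak private information can overturn full extraction. With normal quality and a normal signal of any precision, the broker's profit tends to zero while the surplus she creates grows without bound.

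## 1. Introduction

Searchers who pay for information rarely start from ignorance. An employer meets a candidate before ordering an assessment, a driver tries a used car before buying its history, and a family walks through a house before hiring an inspector. These first impressions may be unreliable, but the seller of the report does not observe them, and they determine which reports get bought.

Mekonnen, Murra-Anton, and Pakzad-Hurson (2025, henceforth MMP) model the relationship between a searching "agent" (he) and an information-selling "principal" (she) as a game of *persuaded search*. They show that a principal limited to spot contracts induces efficient search and keeps the whole surplus. A public signal about each good may cause inefficiency, but it still leaves the agent with only his autarky payoff. They leave private signals as an open problem. Does the principal's power survive when the agent knows something she does not? If it does not, what determines the division of surplus?

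There are reasons to expect it to survive. The principal makes every offer. The agent's information concerns a single good and expires when he passes on it, so he has no reputation to build. His signal may also be almost pure noise.

Our main result shows that this expectation is wrong when search frictions are small. Let $\bar\theta$ be the highest quality and $\bar m$ the highest expected quality that the private signal can indicate. As the discount factor tends to one, the payoffs of the agent and the principal in every stationary equilibrium converge to

$$U^*=\max\Big\{\bar m,\ \frac{\alpha}{1+\alpha}\,\bar\theta\Big\},\qquad V^*=\bar\theta-U^*.$$

The index $\alpha\in[0,\infty]$ measures how rare the most encouraging signal realizations are. It is zero for a signal with finitely many values, $n$ for a natural family of $n$-dimensional signals, and infinite for thin-tailed signals. The signal may have any dimension and need not have monotone likelihood ratios.

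The result comes from adverse selection. Tests cost nothing to produce, but a "pass" ends the search and costs the principal her future profit. The agents most eager for a test are those most likely to see a pass, so they are also the most expensive to serve. As frictions vanish, the margin on a pass vanishes but its cost does not, and trade unravels to the most optimistic agents. Among them, the optimal menu leaves $\alpha$ units of rent for each unit of profit. Since this happens in every period, lifetime payoffs stand in the same ratio, unless the agent does better by searching alone.

Three consequences follow. First, full extraction is fragile, because $\alpha$ does not change when the signal is diluted with noise. Second, commitment can account for all of the principal's profit: she obtains nearly the full surplus with a long-term contract, and nothing in the limit with spot contracts if $\alpha=\infty$. Third, private signals can make search far longer than is efficient, whereas public signals can only shorten it.

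We then turn to normal quality and normal signals. For any signal precision, the principal's profit converges to zero, although her value to the agent diverges. This is a Coase theorem with no persistent private information.

### Related Literature

The closest paper is MMP, whose game and solution concept we adopt. Mekonnen and Pakzad-Hurson (2024) add competing brokers and history-dependent strategies, and obtain a folk theorem when search is cheap. Zhang, Liu, and Wang (2026) price reports in a finite search problem with commitment. In neither paper does the seller screen a privately informed searcher.

Our stage game is the screening problem of Bergemann, Bonatti, and Smolin (2018), with a continuum of states and a seller who has an endogenous stake in the buyer's action. Related static problems appear in Babaioff, Kleinberg, and Paes Leme (2012), Castiglioni et al. (2023), and Kuwahara, Shimizu, and Yago (2026), and without transfers in Kolotilin et al. (2017) and Guo and Shmaya (2019). We use recommendation mechanisms, as MMP suggest, and show that patience reduces the multidimensional problem to one dimension.

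In Coase (1972) and Gul, Sonnenschein, and Wilson (1986), the monopolist loses her profit because rejections make her pessimistic. Board and Pycia (2014) show that an outside option for the buyer restores that profit. Our principal begins every period with the same belief, and she can lose everything even though the agent has an outside option.

Tails of signal distributions govern information aggregation in the search model of Lauermann and Wolinsky (2016). The shape of demand governs the ratio of consumer surplus to profit in Weyl and Fabinger (2013), and tail indices govern markups in Gabaix et al. (2016). Compte and Jehiel (2010) obtain Nash bargaining as a patient limit of collective search. The unraveling we study is that of Akerlof (1970). Our proofs borrow unit-by-unit pricing and virtual surplus from nonlinear pricing (Mussa and Rosen, 1978; Wilson, 1993), and a price perturbation from Madarász and Prat (2017).

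Section 2 presents the model and Section 3 the tools. Section 4 contains the main result, Section 5 treats normal signals, and Section 6 concludes. Proofs are in the Appendix.

## 2. Model

An agent with unit demand samples one good per period, without recall. Its quality $\theta$ has an absolutely continuous distribution $F$, whose support is an interval $\Theta$ and whose mean $m_\varnothing$ is finite and positive. Neither player observes $\theta$.

The agent privately observes a signal $z$, which we call his type. It has marginal distribution $\xi$ on a standard Borel space $Z$, and the pairs $(\theta,z)$ are i.i.d. across periods. His posterior is $\ell(z,\theta)\,dF(\theta)$, where the *likelihood ratio* $\ell$ is measurable and strictly positive. Write $\mathbb E_z$ for the posterior expectation and $m_z=\mathbb E_z[\theta]$.

In each period the principal offers a menu of contracts. A contract consists of a nonnegative price and a signal about $\theta$, independent of $z$ given $\theta$. The agent buys at most one contract, pays, and sees the realization. He then either consumes the good, which yields $\theta$ and ends the game, or continues to the next period. The principal's payoff is her revenue, and she cannot commit to future menus. Both players are risk neutral and have discount factor $\delta\in(0,1)$. Let $\rho=(1-\delta)/\delta$.

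We study perfect Bayesian equilibria in history-independent strategies, with the agent breaking ties in the principal's favor. We maintain MMP's nontriviality condition, which holds for all $\delta$ near one.

**Assumption 1.** $\inf\Theta<\delta m_\varnothing$.

## 3. Preliminary Analysis

### 3.1. Signals as tests

Let $U$ and $V$ be the values of the agent and the principal at the start of a period, and set

$$r=\delta U,\qquad w=\delta V,\qquad s=r+w.$$

A *test* is a measurable function $q:\Theta\to[0,1]$ giving the probability of a "pass." If type $z$ stops exactly when the good passes, his gain over continuing for sure is

$$v(z,q)=\int q(\theta)(\theta-r)\ell(z,\theta)\,dF(\theta).$$

Given any menu, replace the signal chosen by each type with the recommendation it induces. This preserves payoffs and makes no deviation more attractive. It therefore suffices to consider *direct menus*. These are measurable assignments $z\mapsto\langle p_z,q_z\rangle$, with $p_z\ge0$, such that for all $z,z'$ in a set of probability one,

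$$S(z)\triangleq v(z,q_z)-p_z\ \ge\ \max\big\{(m_z-r)^+,\ v(z,q_{z'})-p_{z'},\ v(z,1-q_{z'})-p_{z'}\big\}.\tag{IC}$$

The three terms correspond to buying nothing, obeying a test, and reversing a test. We ignore the exceptional null set from now on. Direct menus form a convex set and payoffs are linear in them, so randomization yields no further equilibrium payoffs.

### 3.2. Profit as surplus less rent

Type $z$ stops with probability $Q(z)=\mathbb E_z[q_z]$. Relative to continuing for sure, the joint surplus and the principal's profit are

$$g(z)=\mathbb E_z[q_z(\theta)(\theta-s)],\qquad \pi(z)=p_z-wQ(z)=g(z)-S(z).$$

We call $S(z)$ the rent, and write $R=\mathbb E[S]$ and $\Pi=\mathbb E[\pi]$. A direct menu is *optimal at* $(r,w)$ if it maximizes $\Pi$. We abbreviate $\mathbb E[X\mathbf 1_A]$ to $\mathbb E[X;A]$.

### 3.3. Price lists

One class of menus supplies the deviations we need. A *price list* consists of a set $\Theta_0\subseteq\{\theta>s\}$ and a cutoff function $\varphi:\Theta_0\to\mathbb R_+$ with $(\theta-r)\varphi$ integrable. It offers every test $q$ supported on $\Theta_0$ at the price $\int q(\theta-r)\varphi\,dF$. An obedient agent optimally includes quality $\theta$ in his test, or *buys* $\theta$, when $\ell(z,\theta)\ge\varphi(\theta)$. The resulting rent, surplus, and profit are

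$$S_0(z)=\int_{\Theta_0}(\theta-r)(\ell-\varphi)^+dF,\qquad g_0(z)=\int_{\Theta_0}(\theta-s)\,\ell\,\mathbf 1_{\{\ell\ge\varphi\}}dF,\qquad \pi_0=g_0-S_0.$$

The principal can add a price list to her menu or offer it alone. This gives two inequalities.

**Lemma 1.** *For any optimal menu and any price list,*

*(i)* $\mathbb E[\pi;\,S_0>S]\ge\mathbb E[\pi_0;\,S_0>S]$, *and*

*(ii)* $\Pi\ge\mathbb E[\pi_0;\,S_0\ge m_z-r]-w\Pr(S_0<m_z-r)$.

### 3.4. Benchmark: Long-term contracts

Let $\bar u=\bar r/\delta$ be the agent's value with free full information (McCall, 1970). Let $u^\xi=r^\xi/\delta$ be his autarky value, using only his own signal. The reservation values solve

$$\rho\bar r=\mathbb E(\theta-\bar r)^+,\qquad \rho r^\xi=\mathbb E(m_z-r^\xi)^+,$$

and $\delta m_\varnothing\le r^\xi\le\bar r<\sup\Theta$. The *full surplus* is $\bar u-u^\xi$.

A principal with commitment can make a one-time offer of full information forever. For any $x\in[r^\xi,\bar r]$, every first-period type with $m_z\le x$ will pay $\bar r-x$ for it. Taking $x=\bar m$ in the setting of Theorem 2, or $x=r^\xi$ in that of Theorem 3, she obtains a fraction of the full surplus that tends to one as $\delta\to1$. The losses in those theorems are therefore due to limited commitment.

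## 4. Stationary Equilibrium

Values are self-generating if $U=\delta U+R$ and $V=\delta V+\Pi$.

**Definition 1.** A *stationary equilibrium* is a pair $(U,V)\in\mathbb R_+^2$ and a direct menu, optimal at $(r,w)=(\delta U,\delta V)$, such that

$$\rho r=R\qquad\text{and}\qquad\rho w=\Pi.\tag{SG}$$

In any stationary equilibrium,

$$\rho r\ge\mathbb E(m_z-r)^+\qquad\text{and}\qquad\rho s=\mathbb E[g]\le\mathbb E(\theta-s)^+,\tag{1}$$

so $r^\xi\le r\le s\le\bar r$. Our first result holds at every discount factor.

**Theorem 1.** *A stationary equilibrium exists. There is one in which the principal extracts the full surplus if and only if*

$$\mathbb E_z\big[(\theta-r^\xi)\mathbf 1_{\{\theta>\bar r\}}\big]-(m_z-r^\xi)^+\tag{2}$$

*is almost surely equal to a nonnegative constant.*

Full extraction thus requires all types to value the efficient test equally. To find how much the principal loses otherwise, we impose the following for the rest of this section.

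**Assumption 2.**

(a) $\Theta=[\underline\theta,\bar\theta]$, and $F$ has a continuous, strictly positive density $f$.

(b) $Z$ is a compact metric space, $\xi$ has full support, and $\ell$ and $\partial_\theta\ell$ are continuous on $Z\times\Theta$.

(c) All types that maximize $\lambda(z)\triangleq\ell(z,\bar\theta)$ have the same posterior.

Part (c) holds if the maximizer is unique. It also holds under monotone likelihood ratios, since a monotone ratio of two densities that equals one at $\bar\theta$ equals one everywhere.

Let $\bar m=\max_z m_z<\bar\theta$ and $\bar\lambda=\max_z\lambda(z)\ge1$. As $\delta\to1$, we have $u^\xi\to\bar m$ and $\bar u\to\bar\theta$. Define a type's *shortfall* and its distribution by

$$t(z)=\bar\lambda-\lambda(z),\qquad H(t)=\Pr\big(t(z)\le t\big).$$

Note that $H(t)>0$ for all $t>0$.

**Definition 2.** The signal has *tail index* $\alpha\in[0,\infty)$ if $H(ct)/H(t)\to c^\alpha$ as $t\downarrow0$, for every $c>0$. It has tail index $\infty$ if $H(0)=0$ and, for some positive function $\zeta$, $H(t+x\zeta(t))/H(t)\to e^x$ as $t\downarrow0$, for every real $x$.

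For $\alpha>0$ these are the two domains of attraction that extreme value theory allows for a bounded variable. For example, $H(t)\sim ct^\alpha$ has index $\alpha$, and $H(t)\sim ce^{-1/t}$ has index $\infty$. Any signal with $H(0)>0$, including an uninformative one, has index zero.

**Theorem 2.** *Suppose Assumption 2 holds and the signal has tail index $\alpha\in[0,\infty]$. Along every sequence of stationary equilibria with $\delta\to1$,*

$$U\to\max\Big\{\bar m,\ \frac{\alpha}{1+\alpha}\bar\theta\Big\}\qquad\text{and}\qquad V\to\min\Big\{\bar\theta-\bar m,\ \frac{\bar\theta}{1+\alpha}\Big\}.$$

*In particular, if $\alpha=\infty$, then $U\to\bar\theta$ and $V\to0$.*

For finite $\alpha$, the limit maximizes the Nash product $U^\alpha V$ subject to $U+V\le\bar\theta$ and $U\ge\bar m$. Autarky acts as a constraint and does not shift the disagreement point, as in the outside option principle of Binmore, Shaked, and Sutton (1989).

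We sketch the argument here. As $\delta\to1$, the joint continuation value $s$ approaches $\bar\theta$, so only goods near the top are worth passing. On these goods, the relevant types differ essentially only in their shortfalls. Suppose the principal sells quality $\theta$ to the types with $t(z)\le T$. This creates surplus of about $\bar\lambda(\theta-s)H(T)$ and leaves rent of about $(\bar\theta-r)\int_0^TH$. If $H(t)\propto t^\alpha$ with $\alpha>0$, she chooses

$$T=\alpha\,\frac{\bar\lambda(\theta-s)}{\bar\theta-r},$$

and rent is then $\alpha$ times profit, for every $\theta$. By (SG), $U/V=\alpha$.

The proof must overcome two difficulties. First, the principal might screen in other dimensions by passing goods far from the top, so we need a bound that covers all menus (Lemma 3). Second, when $r<\bar m$, some types will stop without buying anything, and she may distort her menu to retain them. We show that such distortions cannot push the limiting ratio of rent to profit below $\alpha$ (Lemma 6). This step is what makes the theorem apply to all stationary equilibria.

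We draw two corollaries. For the first, *dilute* the signal as follows: with probability $1-\varepsilon$, and without the agent's knowledge, $z$ is replaced by an independent draw from $\xi$.

**Corollary 1.** *Under the assumptions of Theorem 2, the principal's limit payoff with the diluted signal is*

$$\min\Big\{\bar\theta-(1-\varepsilon)m_\varnothing-\varepsilon\bar m,\ \frac{\bar\theta}{1+\alpha}\Big\}$$

*for every $\varepsilon\in(0,1]$. For $\varepsilon=0$ it is $\bar\theta-m_\varnothing$.*

Her limit payoff is therefore discontinuous at the uninformative signal whenever $\alpha>m_\varnothing/(\bar\theta-m_\varnothing)$.

For an example, let $\theta$ be uniform on $[0,1]$. Let the agent observe $n$ conditionally independent impressions $z_i\in[-1,1]$, each with density $\tfrac12[1+\varepsilon z_i(2\theta-1)]$, where $0<\varepsilon<1$. Then $\lambda$ has strictly positive partial derivatives and $\xi$ has a continuous positive density, so $H(t)\sim ct^n$. For $n\ge2$ and all small $\varepsilon$, the principal's payoff tends to $1/(n+1)$. Without the impressions it tends to $1/2$.

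Second, private signals slow search down.

**Corollary 2.** *Under the assumptions of Theorem 2, suppose $\alpha<\infty$ and $\alpha\bar\theta/(1+\alpha)>\bar m$. As $\delta\to1$, the welfare loss $\bar u-U-V$ is $(1-\delta)^{1/(2+\alpha)+o(1)}$, and the expected number of goods sampled is $(1-\delta)^{-(1+\alpha)/(2+\alpha)+o(1)}$.*

The efficient number of samples is of order $(1-\delta)^{-1/2}$, so equilibrium search is longer by an unbounded factor. If the same signal were public, the agent would receive only $u^\xi$, and search would be weakly shorter than is efficient (MMP, Theorem 2 and Corollary 4).

## 5. Normal Signals

Assumption 2 excludes the most familiar model of noisy evaluation. Suppose now that $\theta$ is normal and that $z$ equals $\theta$ plus independent normal noise, both with finite positive variance. Let $a\in(0,1)$ be the share of the variance of $\theta$ that the signal explains. Theorem 1 applies, so a stationary equilibrium exists.

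As $\delta\to1$, we have $\bar u\to\infty$ and $u^\xi/\bar u\to\sqrt a$. The full surplus therefore diverges, and when $a$ is small it is nearly the whole value of search.

**Theorem 3.** *For every $a\in(0,1)$, along every sequence of stationary equilibria with $\delta\to1$,*

$$V\to0\qquad\text{and}\qquad U/\bar u\to1.$$

The principal's profit vanishes in absolute terms. She supplies enough information for the agent to approach the first-best payoff in relative terms, and in the limit she collects nothing for it.

The reason is that any future profit makes a pass costly to her, which leads her to serve only types in the thin upper tail of the signal. There, rents are so large relative to profit that the conjectured future profit cannot be sustained.

## 6. Conclusion

The power of an information broker in persuaded search depends on the searcher's ignorance. When he has impressions of his own, her stake in continued search becomes a source of adverse selection. With small frictions, the resulting division of surplus is a Nash bargaining solution whose weights come from the tail of his signal. Thin tails, including normal ones, leave her with nothing.

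Theorems 2 and 3 fix the signal and let $\delta\to1$, and we do not claim uniqueness at a given $\delta$. They concern stationary equilibria in which the agent makes one purchase per period and pays before seeing the result. In MMP, neither long-term contracts nor payment at the end of search would raise the broker's profit. Here long-term contracts do raise it, and it would be useful to know how much fees contingent on a match can recover.

## References

Akerlof, G. (1970). The market for "lemons." *Quarterly Journal of Economics* 84.

Babaioff, M., R. Kleinberg, and R. Paes Leme (2012). Optimal mechanisms for selling information. arXiv:1204.5519.

Bergemann, D., A. Bonatti, and A. Smolin (2018). The design and price of information. *American Economic Review* 108.

Binmore, K., A. Shaked, and J. Sutton (1989). An outside option experiment. *Quarterly Journal of Economics* 104.

Board, S., and M. Pycia (2014). Outside options and the failure of the Coase conjecture. *American Economic Review* 104.

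Castiglioni, M., F. Bacchiocchi, A. Marchesi, G. Romano, and N. Gatti (2023). Selling information while being an interested party. arXiv:2301.13790.

Coase, R. (1972). Durability and monopoly. *Journal of Law and Economics* 15.

Compte, O., and P. Jehiel (2010). Bargaining and majority rules: A collective search perspective. *Journal of Political Economy* 118.

Gabaix, X., D. Laibson, D. Li, H. Li, S. Resnick, and C. de Vries (2016). The impact of competition on prices with numerous firms. *Journal of Economic Theory* 165.

Gul, F., H. Sonnenschein, and R. Wilson (1986). Foundations of dynamic monopoly and the Coase conjecture. *Journal of Economic Theory* 39.

Guo, Y., and E. Shmaya (2019). The interval structure of optimal disclosure. *Econometrica* 87.

Kolotilin, A., T. Mylovanov, A. Zapechelnyuk, and M. Li (2017). Persuasion of a privately informed receiver. *Econometrica* 85.

Kuwahara, K., K. Shimizu, and A. Yago (2026). When is posted pricing optimal for selling information? arXiv:2612.03040.

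Lauermann, S., and A. Wolinsky (2016). Search with adverse selection. *Econometrica* 84.

Madarász, K., and A. Prat (2017). Sellers with misspecified models. *Review of Economic Studies* 84.

McCall, J. (1970). Economics of information and job search. *Quarterly Journal of Economics* 84.

Mekonnen, T., Z. Murra-Anton, and B. Pakzad-Hurson (2025). Persuaded search. *Journal of Political Economy* 133. Results are numbered as in arXiv:2303.13409.

Mekonnen, T., and B. Pakzad-Hurson (2024). Competition, persuasion, and search. arXiv:2411.11183.

Mussa, M., and S. Rosen (1978). Monopoly and product quality. *Journal of Economic Theory* 18.

Weyl, E. G., and M. Fabinger (2013). Pass-through as an economic tool. *Journal of Political Economy* 121.

Wilson, R. (1993). *Nonlinear Pricing*. Oxford University Press.

Zhang, S., B. Liu, and Z. Wang (2026). Pricing information in search with nonobligatory inspection. arXiv:2610.34369.

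## Appendix

### Proof of Lemma 1

Take a direct menu $M$ with rent $S$, and a set $A$ with $\{S_0>S\}\subseteq A\subseteq\{S_0\ge S\}$. Move the types in $A$ to their preferred list contracts. Every type now receives $\max\{S,S_0\}$. Obeying a list contract yields at most $S_0(z)$. Reversing one yields $m_z-r-v(z,q)-p\le m_z-r$, because $q$ is supported above $r$. The new assignment is therefore a direct menu.

Taking $M$ to be the optimal menu and $A=\{S_0>S\}$ gives (i). Taking $M$ to have $p_z=0$ and $q_z\equiv\mathbf 1_{\{m_z>r\}}$, with $A=\{S_0\ge m_z-r\}$, gives (ii). ∎

### Proof of Theorem 1

Let $\mathcal K=[\delta m_\varnothing,\bar r]\times[0,\mathbb E|\theta|/\rho]$. In Steps 1 and 2, $(r_n,w_n)\to(r,w)$ in $\mathcal K$.

**Step 1: Given direct menus at $r_n$, a subsequence of their values $(R_n,\Pi_n)$ converges to the values of a direct menu at $(r,w)$.**

By (IC), $0\le p^n_z\le\mathbb E_z|\theta|$. The values are therefore bounded, and we may assume they converge. The functions $q^n_z(\theta)$ and $p^n_z/\mathbb E_z|\theta|$ are bounded in $L^2(\xi\otimes F)$. By weak compactness and Mazur's lemma, some convex combinations of the tails of this sequence converge almost everywhere. The constraints in (IC) are linear in the menu, and replacing $r_n$ by $r$ changes $v$ by at most $|r_n-r|$. By dominated convergence, the limit is a direct menu at $r$ with the limiting values.

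**Step 2: For any direct menu $M$ at $r$, the limit inferior of the maximal profits at $(r_n,w_n)$ is at least the profit of $M$ at $(r,w)$.**

We first build a menu with strict incentives. Fix $\gamma\in(0,1/4)$. To each measurable $a:\Theta\to[-1,1]$ associate the contract

$$q=(1-2\gamma)\mathbf 1_{\{\theta>r\}}+\gamma(1+a),\qquad p=\gamma\int\big(1-\sqrt{1-a^2}\big)\,dF.$$

The best such contract for an obedient type $z$ has

$$a_z(\theta)=\frac{(\theta-r)\ell(z,\theta)}{\sqrt{1+(\theta-r)^2\ell(z,\theta)^2}}.$$

By strong concavity, any other $a$ costs him at least $\frac\gamma2\int(a-a_z)^2dF$. Reversing any of these tests yields at most $(m_z-r)/2$, because $1-q$ is below $1/2$ for $\theta>r$ and above $1/2$ otherwise.

Let $Z_\gamma$ be the set of types for whom $a_z$ yields strictly more than $(m_z-r)^+$. Assign $a_z$ to these types, and assign the free test $q\equiv\mathbf 1_{\{m_z>r\}}$ to the rest. This is a direct menu, which we call $M'$. Since $r$ is interior to $\Theta$ and $\ell>0$, we have $\mathbb E_z(\theta-r)^+>(m_z-r)^+$. Considering $a=0$ then shows that $\xi(Z_\gamma)\to1$ as $\gamma\to0$.

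Let $\langle p_z,q_z\rangle$ and $\pi(z)\ge-w$ now refer to the direct menu $(1-\gamma)M+\gamma M'$ at $(r,w)$. Following the idea of Madarász and Prat (2017), we surcharge unprofitable contracts. Set $\epsilon_n=|r_n-r|^{1/2}+1/n$. Let $\mathcal C_n$ consist of the contracts $\langle p_z+\epsilon_ne^{-\pi(z)},q_z\rangle$, their reversals, and the free tests $q\equiv0$ and $q\equiv1$. Tests form a compact metrizable space in the weak\* topology, and each type's payoff and profit are continuous in the contract. By the measurable maximum theorem, we can assign each type a best element of the closure of $\mathcal C_n$ at $r_n$. This assignment is a direct menu at $r_n$.

Fix $z\in Z_\gamma$. Approximate his choice by an element of $\mathcal C_n$, to within $\epsilon_n^2$ in both payoff and profit. Without the surcharge, this element is $o(1)$-optimal for him at $r$. His loss from it is a weighted sum of nonnegative losses in $M$ and $M'$, so his loss in $M'$ tends to zero. For large $n$, the element is therefore the unreversed contract of some $z_n\in Z_\gamma$, and $a_{z_n}\to a_z$ in $L^2(F)$. Hence $\ell(z_n,\cdot)\to\ell(z,\cdot)$ in measure, and so in $L^1(F)$ by Scheffé's lemma.

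Comparing this element with his own contract and using (IC) at $r$ gives

$$e^{-\pi(z_n)}\le e^{-\pi(z)}+2|r_n-r|/\epsilon_n+\epsilon_n.$$

The profit from type $z$ is thus at least $\pi(z_n)-o(1)\ge\pi(z)-o(1)$. Every type yields at least $-w_n$. By Fatou's lemma, the limit inferior of expected profit is at least $\mathbb E[\pi;Z_\gamma]-w(1-\xi(Z_\gamma))$. This tends to the profit of $M$ as $\gamma\to0$.

**Step 3: Existence.** By Step 1, optimal menus exist. Consider the correspondence that sends $(r,w)$ to the pairs $(\delta(r+R),\delta(w+\Pi))$ generated by optimal menus. It has convex values, and by Steps 1 and 2 it has a closed graph. It maps $\mathcal K$ into itself, because $m_\varnothing\le r+R\le\bar u$ and

$$0\le w+\Pi=\mathbb E[p_z+w(1-Q)]\le w+\mathbb E|\theta|.$$

Kakutani's theorem gives a fixed point, which satisfies (SG).

**Step 4: Full extraction.** If $V=\bar u-u^\xi$, then $r=r^\xi$, $s=\bar r$, and both inequalities in (1) bind. So almost every type has $q_z=\mathbf 1_{\{\theta>\bar r\}}$ and $S(z)=(m_z-r^\xi)^+$, and his price equals (2). By (IC), identical tests have identical prices.

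Conversely, suppose (2) equals $p\ge0$. Then the single contract $\langle p,\mathbf 1_{\{\theta>\bar r\}}\rangle$ is a direct menu at $r^\xi$. With $w=\bar r-r^\xi$, it maximizes surplus and minimizes rent, and it satisfies (SG). ∎

### Proof of Theorem 2

For $r\ge\underline\theta$, $w\ge0$, and $s<\bar\theta$, define

$$\eta=\bar\theta-s,\qquad b=\bar\theta-r,\qquad k=\bar\lambda\eta/b,\qquad\mu=\bar\lambda f(\bar\theta)\eta^2.$$

Write $y=\bar\theta-\theta$ and $u=(\theta-s)/\eta$. The letter $C$ denotes positive constants that do not depend on $(r,w)$ or on the menu. Since $\eta\le kb\le Ck$, a small $k$ implies a small $\eta$. Let

$$I(T)=\int_{-\infty}^TH(t)\,dt,\qquad P(j)=\max_{T\ge0}\{jH(T)-I(T)\},\qquad\Gamma(k)=\frac1{k^2}\int_0^kP(j)\,dj.$$

For $j>0$ we have $P(j)>0$, and any maximizer satisfies $I(T)\le jH(T)\le j$. Maximizers therefore tend to zero with $j$.

Let $\omega(t)$ be the supremum of $|\partial_\theta\ell(z,\theta)-\partial_\theta\ell(z',\theta)|$ over all $\theta$ and all types $z,z'$ with shortfall at most $t$. This function is bounded and nondecreasing. By compactness and Assumption 2(c), $\omega(t)\to0$ as $t\to0$. For types with shortfalls $t$ and $t'$,

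$$\big|\ell(z',\theta)-\ell(z,\theta)-(t-t')\big|\le\omega(\max\{t,t'\})\,y.\tag{3}$$

For a direct menu, let $N(z)=\int q_z\,dF$ and $Y(z)=\int yq_z\,dF$. By (IC) and (3),

$$S(z')\ge S(z)+\big(bN(z)-Y(z)\big)(t-t')-C\,\omega(\max\{t,t'\})\,Y(z).\tag{4}$$

Since $\ell$ is bounded above and away from zero,

$$g(z)=\int q_z(\eta-y)\ell\,dF\le C\eta N(z)-Y(z)/C.\tag{5}$$

**Lemma 2.** *As $k\downarrow0$:*

*(i) if $\alpha<\infty$, then $\Gamma(k)\sim\dfrac{\alpha^\alpha}{(1+\alpha)(2+\alpha)}H(k)$, where $0^0=1$;*

*(ii) if $\alpha=\infty$, then $\Gamma(ck)/\Gamma(k)\to\infty$ for every $c>1$.*

*Proof.* Let $T$ attain $P(k)$.

(i) By bounded convergence, $I(t)\sim tH(t)/(1+\alpha)$. Since $I(T)\le kH(T)$, the ratio $T/k$ is bounded. Definition 2 and the monotonicity of $H$ then give

$$\frac{P(k)}{kH(k)}\to\sup_{\tau>0}\Big\{\tau^\alpha-\frac{\tau^{1+\alpha}}{1+\alpha}\Big\}=\frac{\alpha^\alpha}{1+\alpha}.$$

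Now apply bounded convergence to $\Gamma(k)/H(k)=\int_0^1P(uk)/(kH(k))\,du$.

(ii) Here $T>0$. By Fatou's lemma, $I(T)\ge(1-o(1))\zeta(T)H(T)$, so $\zeta(T)\le(1+o(1))k$. For fixed $x>0$, evaluating the objective for $P(ck)$ at $T+x\zeta(T)$ gives

$$P(ck)\ge kH(T)\big[ce^x-1-(e^x-1)-o(1)\big]\ge\big[(c-1)e^x-o(1)\big]P(k).$$

As $x$ is arbitrary, $P(ck)/P(k)\to\infty$. Integrating gives the claim. ∎

The next two lemmas reduce the screening problem to one dimension.

**Lemma 3.** *Fix $\beta>0$ and $c>1$. For all sufficiently small $k$, every direct menu satisfies*

$$\mathbb E[g^+]-\beta R\le c\,\mu\,\Gamma(ck/\beta).$$

*Proof.* Fix a small $\gamma>0$. Call $z$ *productive* if $g(z)>0$. By (5), a productive type has $Y(z)\le CkbN(z)$. Define

$$\Delta(t)=k\big(\gamma+C_1\omega(t)/\gamma\big)$$

for a sufficiently large constant $C_1$. For small $k$, (4) implies that whenever $z$ is productive and $t(z')\le t(z)-\Delta(t(z))$,

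$$S(z')\ge S(z)+(1-2\gamma)\,bN(z)\big(t(z)-t(z')\big).\tag{6}$$

Let $n(\tau)$ be the supremum of $N(z)$ over productive types with $t(z)-\Delta(t(z))\ge\tau$, or zero if there are none. This function is nonincreasing. We claim that every type satisfies

$$S(z)\ge(1-3\gamma)\,b\int_{t(z)}^\infty n(\tau)\,d\tau.\tag{7}$$

If $n(t(z))=0$, this holds because $S\ge0$. Otherwise choose a productive $z_1$ with $t(z_1)-\Delta(t(z_1))\ge t(z)$ and $N(z_1)\ge(1-\gamma)n(t(z))$. By (6),

$$S(z)\ge S(z_1)+(1-3\gamma)\,b\int_{t(z)}^{t(z_1)}n(\tau)\,d\tau.$$

Repeat from $z_1$. Each step raises the shortfall by at least $\gamma k$, so the process ends, and (7) follows.

For $\theta>s$, let $T(\theta)$ be the supremum of $t(z)$ over productive types with $N(z)>1-F(\theta)$. The integrals below run over those $\theta>s$ for which such a type exists.

For small $k$, we have $\ell\le(1+\gamma)\bar\lambda$ on $[s,\bar\theta]$. Among tests of mass $N$, the integral $\int q(\theta-s)^+dF$ is maximized by passing the highest qualities. Hence

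$$\mathbb E[g^+]\le(1+\gamma)\bar\lambda\int(\theta-s)H(T(\theta))\,dF.$$

Also, $n(\tau)>1-F(\theta)$ whenever $\tau<T(\theta)-\Delta(T(\theta))$, and $1-F(\theta)$ is uniformly distributed. So (7) and Fubini's theorem give

$$\frac{R}{(1-3\gamma)b}\ge\int_0^\infty H(\tau)n(\tau)\,d\tau\ge\int I\big(T-\Delta(T)\big)\,dF\ge\int\big[I(T)-\Delta(T)H(T)\big]dF.$$

With $c_1=(1+\gamma)/(1-3\gamma)$, these two bounds yield

$$\mathbb E[g^+]-\beta R\le(1-3\gamma)\beta b\int\Big[\big(c_1uk/\beta+\Delta(T)\big)H(T)-I(T)\Big]dF.$$

Choose $t_0>0$ with $C_1\omega(t_0)\le\gamma^2$. If $T>t_0$, the bracket is at most $O(k)-I(t_0)$, which is negative for small $k$. If $T\le t_0$, then $\Delta(T)\le2\gamma k$. In both cases the bracket is at most $P(c_1uk/\beta+2\gamma k)$.

For small $k$ we have $dF\le(1+\gamma)f(\bar\theta)\eta\,du$ on $[s,\bar\theta]$. Since $bkf(\bar\theta)\eta=\mu$, the right side is at most $(1+\gamma)c_2^2\,\mu\,\Gamma(c_2k/\beta)$, where $c_2=c_1+2\gamma\beta$. Finally, $\Gamma$ is nondecreasing because $P$ is convex with $P(0)=0$. Taking $\gamma$ small completes the proof. ∎

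Let $\ell^*$ be the common likelihood ratio of the types with zero shortfall.

**Lemma 4.** *Fix $c>1$. There is a $K>0$ such that, for all sufficiently small $k$, some price list satisfies*

$$\mathbb E\big[\min\{\pi_0,KS_0\}\big]\ge\mu\,\Gamma(k/c)/c.$$

*Proof.* Fix a small $\gamma>0$. Let $j(\theta)=((1-\gamma)u-3\gamma)k$ and $\Theta_0=\{\theta:j(\theta)>0\}$. Let $T(\theta)$ be the largest maximizer for $P(j(\theta))$, and set

$$\varphi(\theta)=\ell^*(\theta)-T(\theta)-2\gamma k.$$

By (3), any buyer of $\theta$ has shortfall at most $T(\theta)+Ck$, which tends to zero uniformly as $k\to0$. Applying (3) again, for small $k$ every buyer and every type with $t\le T$ satisfies

$$T-t+\gamma k\le\ell-\varphi\le T-t+3\gamma k\qquad\text{and}\qquad\ell\ge(1-\gamma)\bar\lambda.$$

In particular, all types with $t\le T$ buy $\theta$. The profit on $\theta$ from any buyer is

$$(\theta-s)\ell-(\theta-r)(\ell-\varphi)\ge b\big(j-(T-t)^+\big),$$

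and the right side is positive when $t>T$. So $\pi_0\ge\int_{\Theta_0}\chi\,dF$, where $\chi=b(j-T+t)\mathbf 1_{\{t\le T\}}$.

Moreover, $\chi\le bk\mathbf 1_{\{t\le T\}}$, and $\theta-r\ge b/2$ on $\Theta_0$ for small $k$. Hence $KS_0\ge\int_{\Theta_0}\chi\,dF$ for $K=2/\gamma$. Finally, with $c_3=1-4\gamma$,

$$\mathbb E\int_{\Theta_0}\chi\,dF=b\int_{\Theta_0}P(j(\theta))\,dF\ge c_3^2\,\mu\,\Gamma(c_3k),$$

because $dF\ge(1-\gamma)f(\bar\theta)\eta\,du$ for small $k$. Take $\gamma$ small. ∎

Now fix a sequence of stationary equilibria with $\delta\to1$. By (1), $\eta>0$ and $\liminf r\ge\bar m$. By (SG), $R/\Pi=r/w\in(0,\infty]$.

**Lemma 5.** $k\to0$.

*Proof.* Otherwise, along a subsequence, $\eta\ge24\epsilon b$ for some fixed $\epsilon\in(0,1/24]$. Let $y_0=\min\{\eta/2,\epsilon/C_2\}$, where $C_2>\max|\partial_\theta\ell|$. Consider the price list with $\varphi=\bar\lambda-2\epsilon$ on $\{y\le y_0\}$.

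On this set $|\ell-\lambda(z)|\le\epsilon$. So all types with $t\le\epsilon$ buy, and every buyer has $\ell\ge1/2$ and $\ell-\varphi\le3\epsilon$. Each purchase yields profit of at least $\eta/4-3b\epsilon\ge\eta/8$. Hence $\mathbb E[\pi_0]\ge\eta^2/C$, where $C$ may depend on $\epsilon$.

If $r<\bar m$, modify the list by setting $\varphi=0$ on $\{y\le C_3(\bar m-r)\}$. For a large constant $C_3$, this ensures $S_0\ge\bar m-r$ for every type. The cost is $O(\bar m-r)=o(1)$, while in this case $\eta\ge24\epsilon(\bar\theta-\bar m)$. In either case, Lemma 1(ii) eventually gives $\Pi\ge\eta^2/C$.

Since $\mathbb E[g]\le C\eta^2$, the ratio $w/s=\Pi/\mathbb E[g]$ is bounded away from zero. So, in turn, are $w$, then $\eta\ge24\epsilon w$, and then $\Pi$. This contradicts $\Pi=\rho w\to0$. ∎

**Lemma 6.** $\liminf R/\Pi\ge\alpha$.

*Proof.* We may assume that $\alpha>0$, and pass to a subsequence along which $R/\Pi$ converges and $R\le K'\Pi$ for some constant $K'$.

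*Case 1: $\alpha=\infty$.* Let $\beta=1+1/(2K')$, choose $c\in(1,\sqrt\beta)$, and put $B=c\mu\Gamma(ck/\beta)$. By Lemma 3,

$$\Pi/2\le\Pi-(\beta-1)R\le\mathbb E[g^+]-\beta R\le B.$$

So $R$ and $\mathbb E[g^+]$ are $O(B)$. Now apply Lemma 1(i) to the list from Lemma 4:

$$\mathbb E[g^+]\ge\mathbb E[\pi_0;S_0>S]\ge\mathbb E[\min\{\pi_0,KS_0\}]-K\,\mathbb E[S_0;S_0\le S]\ge\mu\Gamma(k/c)/c-KR.$$

Thus $\Gamma(k/c)=O(\Gamma(ck/\beta))$, contradicting Lemma 2(ii). No such subsequence exists.

*Case 2: $0<\alpha<\infty$.* We rescale the menu near the most optimistic type and compare its limit with a price list.

*Rescaling.* By Lemmas 2 and 3, $\Pi$, $R$, and $\mathbb E[g^+]$ are $O(\mu H(k))$. Since $\mathbb E[g]>0$, so is $\mathbb E|g|$. Condition on the event $\mathcal N=\{t(z)\le(\alpha+1)k\}$, whose probability is asymptotic to $(\alpha+1)^\alpha H(k)$. Define

$$\tau=\frac tk,\qquad\sigma=\frac S\mu,\qquad\hat g=\frac g\mu,\qquad x=\frac{N}{f(\bar\theta)\eta},\qquad\hat Y=\frac Y{\eta^2}.$$

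Since $f$ is bounded, $x^2\le C\hat Y$. Then (5) gives $\hat Y\le C(1+|\hat g|)$. All five variables therefore have bounded conditional first moments, and along a subsequence their joint law converges weakly. In the limit, $\tau$ has density proportional to $\tau^{\alpha-1}$ on $(0,\alpha+1)$.

Each point in the support of the limit law is a limit of values taken by actual types. Divide (4) by $\mu$, and note that $k(bN-Y)/\mu=x-O(k)\hat Y$. Any two points in the support then satisfy

$$\sigma'\ge\sigma+x(\tau-\tau').$$

Let $\Sigma(\tau')$ be the supremum of the right side over the support. This function is convex, nonincreasing, and finite on $(0,\infty)$, and it is nonnegative on $(0,\alpha+1)$. On the support, $\sigma=\Sigma(\tau)$ and $-x$ is a subgradient of $\Sigma$ at $\tau$. Hence $x=-\Sigma'(\tau)$ almost surely.

For each fixed $a\ge0$,

$$g-(1-a)\eta Q=\int q_z(a\eta-y)\ell\,dF\le(1+o(1))\,\mu a^2/2.$$

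On $\mathcal N$ we have $|Q-\bar\lambda N|\le C(kN+Y)$, so $\eta Q/\mu=x+o(1)(x+\hat Y)$. Every point in the support thus satisfies $\hat g\le(1-a)x+a^2/2$ for all $a\ge0$. Taking $a=x$ gives

$$\hat g\le W(x)\triangleq x-x^2/2.$$

*Comparison.* Consider the price list with $\varphi=\ell^*-\alpha ku$ on $(s,\bar\theta]$. By (3), every buyer has $t=O(k)$, and then $t\le\alpha k+o(k)$. So eventually only types in $\mathcal N$ buy. Uniformly on $\mathcal N$, we have $(\ell-\varphi)/k=\alpha u-\tau+o(1)$. With $x_0(\tau)=(1-\tau/\alpha)^+$, it follows that, uniformly,

$$S_0/\mu\to\sigma_0(\tau)\triangleq\alpha x_0(\tau)^2/2\qquad\text{and}\qquad g_0/\mu\to W(x_0(\tau)).$$

By Lemma 1(i), $\mathbf 1_{\{S_0>S\}}(\pi-\pi_0)/\mu$ has nonnegative conditional mean. It is also bounded above by a constant. Use Skorokhod's representation to make the rescaled variables converge almost surely, and apply the reverse Fatou lemma. On $\{\Sigma>\sigma_0\}$ the indicator is eventually zero. On $\{\Sigma=\sigma_0\}$ the two derivatives agree almost everywhere, so $x=x_0$ and the limit superior is at most zero. Therefore

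$$0\le\int_{\{\Sigma<\sigma_0\}}\big[W(x)-W(x_0)+\sigma_0-\Sigma\big]\,\alpha\tau^{\alpha-1}d\tau.\tag{8}$$

Let $d=(\sigma_0-\Sigma)^+$ on $(0,\alpha+1)$. It is bounded, locally Lipschitz, and zero for $\tau\ge\alpha$. Almost everywhere, $d'=x-x_0$ on $\{d>0\}$ and $d'=0$ elsewhere. For $\tau<\alpha$,

$$W(x)-W(x_0)=\frac\tau\alpha(x-x_0)-\frac12(x-x_0)^2.$$

So the integral in (8) equals

$$\lim_{\epsilon\downarrow0}\Big\{\big[\tau^\alpha d(\tau)\big]_\epsilon^\alpha-\frac12\int_\epsilon^\alpha(d')^2\alpha\tau^{\alpha-1}d\tau\Big\}=-\frac12\int_0^\alpha(d')^2\alpha\tau^{\alpha-1}d\tau.$$

Hence $d'=0$ almost everywhere, so $d\equiv0$ and $\Sigma\ge\sigma_0$. By Fatou's lemma,

$$\liminf\frac R{\mu H(k)}\ge\int_0^\alpha\sigma_0(\tau)\,\alpha\tau^{\alpha-1}d\tau=\frac{\alpha^{1+\alpha}}{(1+\alpha)(2+\alpha)}.$$

By Lemmas 2 and 3,

$$\limsup\frac\Pi{\mu H(k)}\le\frac{\alpha^\alpha}{(1+\alpha)(2+\alpha)}.$$

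Together these prove the lemma. ∎

We can now prove the theorem. Take any subsequence along which $r\to r^*$. Then $r^*\ge\bar m$, and Lemma 5 gives $w\to\bar\theta-r^*$. Since $r/w=R/\Pi$, Lemma 6 gives $r^*\ge\alpha\bar\theta/(1+\alpha)$. This settles the cases $\alpha=\infty$ and $r^*=\bar m$.

Suppose instead that $\alpha<\infty$ and $r^*>\bar m$. Eventually $r>\bar m$, so Lemma 1(ii) gives $\Pi\ge\mathbb E[\pi_0]$ for every price list. Lemmas 2, 3, and 4 then imply

$$\Pi\sim\mu\Gamma(k).\tag{9}$$

For fixed $\beta\in(0,1)$, Lemmas 2 and 3 give

$$\Pi+(1-\beta)R=\mathbb E[g]-\beta R\le\big(\beta^{-\alpha}+o(1)\big)\Pi.$$

So $\limsup R/\Pi\le(\beta^{-\alpha}-1)/(1-\beta)$, which tends to $\alpha$ as $\beta\uparrow1$. Hence $r^*=\alpha\bar\theta/(1+\alpha)$.

In every case $r^*=\max\{\bar m,\alpha\bar\theta/(1+\alpha)\}$. Since $(U,V)=(r,w)/\delta$, the theorem follows. ∎

### Proof of Corollary 1

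The diluted signal has marginal $\xi$ and likelihood ratio $1-\varepsilon+\varepsilon\ell$. Its shortfall is $\varepsilon t(z)$, so its tail index is $\alpha$ if $\varepsilon>0$ and zero if $\varepsilon=0$. Its highest posterior mean is $(1-\varepsilon)m_\varnothing+\varepsilon\bar m$. Apply Theorem 2. ∎

### Proof of Corollary 2

Here $\alpha>0$, and $w$ and $b$ have positive limits. By (9) and Lemma 2, $\rho$ is of order $\eta^2H(\eta)=\eta^{2+\alpha+o(1)}$. So $\eta=\rho^{1/(2+\alpha)+o(1)}$. The equation for $\bar r$ shows that $\bar\theta-\bar r$ is of order $\rho^{1/2}=o(\eta)$. Thus $\bar u-U-V=(\bar r-s)/\delta\sim\eta$.

The expected number of samples is $1/\mathbb E[Q]$. On one hand, $\rho s=\mathbb E[g]\le\eta\,\mathbb E[Q]$. On the other hand, the equilibrium menu remains a direct menu at $(r,w-\eta)$, where it earns $\Pi+\eta\,\mathbb E[Q]$. By Lemmas 2 and 3 and (9), this is $O(\Pi)=O(\rho)$. So $\mathbb E[Q]$ is of order $\rho/\eta$. ∎

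### Proof of Theorem 3

Normalize the variance of $\theta$ to one, and measure $\theta$, $m_z$, $s$, and all reservation values from $m_\varnothing$. Identify the type with $m=m_z\sim N(0,a)$. His posterior is $N(m,1-a)$, with density $f_m$. Condition (SG) now reads $R=\rho(r+m_\varnothing)$ and $\Pi=\rho w$.

Define $L$ by $\rho=e^{-L^2/2}$. Normal tail estimates in the equations of Section 3.4 give $\bar r\sim L$ and $r^\xi\sim\sqrt a\,L$.

**Step 1: Bounds on profit.** For $m\le r$, let $h(m)$ be the probability that the type lies in $(m,r]$, divided by the density of types at $m$:

$$h(m)=\int_0^{r-m}e^{-(mu+u^2/2)/a}\,du.$$

This function decreases from $\infty$ to $0$ on $(-\infty,r]$. For $\beta\ge1$, define

$$\kappa(\theta,m)=\frac{h(m)(\theta-m)}{1-a},\qquad\psi_\beta=(\theta-r)(1-\beta\kappa)-w,\qquad\Phi_\beta=\mathbb E[\psi_\beta^+;\ \theta>s,\ m\le r].$$

We claim that an optimal menu satisfies

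$$\Pi-(\beta-1)R\le\Phi_\beta+\mathbb E[(\theta-s)^+;\,m>r],\tag{10}$$

$$\Pi\ge\Phi_1-w\Pr(m>r).\tag{11}$$

For (10), note that $S$ is the upper envelope of the functions $m\mapsto v(m,q_{m'})-p_{m'}$, whose derivatives are locally uniformly bounded. So $S$ is locally Lipschitz, and almost everywhere

$$S'(m)=\int q_m(\theta)\frac{(\theta-r)(\theta-m)}{1-a}f_m(\theta)\,d\theta.$$

We have $(\theta-r)(\theta-m)=(\theta-r)^2+(r-m)(\theta-r)$ and $v(m,q_m)\ge0$. Hence $S'\ge0$ for $m\le r$. Since $S\ge0$, Tonelli's theorem gives $\mathbb E[hS';m\le r]\le R$.

For $m<r$, put $\tilde h=\min\{\beta h,(1-a)/(r-m)\}$. Then

$$g-\beta hS'\le g-\tilde hS'=\int q_m\Big[\theta-s-\tilde h\,\frac{(\theta-r)(\theta-m)}{1-a}\Big]f_m\,d\theta.$$

The bracket is nonpositive for $\theta\le m$ and for $r\le\theta\le s$. For $m<\theta<r$ it is at most $r-s\le0$. For $\theta>s$ it equals $\psi_\beta$ if $\tilde h=\beta h$, and it is at most $r-s$ otherwise. So $g-\beta hS'\le\int_s^\infty\psi_\beta^+f_m\,d\theta$. Taking expectations, and using $g\le\mathbb E_m(\theta-s)^+$ for $m>r$, proves (10).

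For (11), fix $\theta>s$. The function $\psi_1(\theta,\cdot)$ increases from $-\infty$ to $\theta-s$ on $(-\infty,r]$. Let $m_0(\theta)$ be its zero, and take the price list with $\varphi(\theta)=\ell(m_0(\theta),\theta)$. Since $f_m(\theta)$ increases in $m$ for $m\le r$, such a type buys $\theta$ exactly when $m\ge m_0(\theta)$. Integration by parts in $m$ gives $\mathbb E[\pi_0;m\le r]=\Phi_1$. Every other type yields at least $-w$, so Lemma 1(ii) proves (11).

**Step 2: Rescaling.** Take a subsequence along which $(r,w,s)/L\to(r^*,w^*,s^*)$. Then $\sqrt a\le r^*\le s^*\le1$. Write $(\theta,m)=L(x,y)$. The density of $(x,y)$ is proportional to $L^2e^{-L^2J}$, where

$$J(x,y)=\frac{y^2}{2a}+\frac{(x-y)^2}{2(1-a)}=\frac{x^2}2+\frac{(y-ax)^2}{2a(1-a)}.$$

Let $\mathcal E$ be the ellipse $\{J\le1/2\}$. A set that stays at a positive distance from $\mathcal E$ contributes $o(\rho)$ to the expectation of any function bounded by a polynomial in $(|\theta|,|m|,L)$. We call such sets *negligible*. The only point of $\mathcal E$ with $y\ge\sqrt a$ is $(\sqrt a,\sqrt a)$, and the only one with $x\ge1$ is $(1,a)$.

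From the formula for $h$, if $m/L\to y$, then $Lh(m)\to a/y$ for $0<y<r^*$, and $Lh(m)\to\infty$ for $y\le0$. In the first case, locally uniformly,

$$\kappa\to\kappa^*(x,y)=\frac{a(x-y)}{(1-a)y}.$$

Call a point $(x,y)$ *profitable* if

$$J(x,y)<1/2,\qquad y>0,\qquad x>s^*,\qquad(x-r^*)(1-\kappa^*(x,y))>w^*.$$

There is no profitable point. Indeed, such a point has $y<\sqrt a\le r^*$, and integrating over a neighborhood of it would give $\Phi_1\ge\rho e^{\epsilon L^2}$ for some $\epsilon>0$ and all large $L$. But (11) gives $\Phi_1\le\rho w+w\Pr(m>r)\le\rho e^{o(L^2)}$.

**Step 3: $w^*=0$ and $r^*=1$.** Suppose $w^*>0$. Then $R/\Pi$ is bounded, so $\Pi-(\beta-1)R\ge\rho w/2$ for some fixed $\beta>1$. The set $\{x\ge s^*,\,y\ge r^*\}$ misses $\mathcal E$, so the last term in (10) is $o(\rho)$. By (10), the sets $\{\psi_\beta>0,\ \theta>s,\ m\le r\}$ are not negligible, and they have a limit point $(x,y)\in\mathcal E$.

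This point has $x\ge s^*>r^*$, and hence $y<r^*$. It has $y>0$, since otherwise $\kappa\to\infty$ and $\psi_\beta<0$. Therefore $(x-r^*)(1-\beta\kappa^*)\ge w^*$ with $\kappa^*>0$. It follows that $(x-r^*)(1-\kappa^*)>w^*$ and $x>s^*$. Shrinking $(x,y)$ slightly toward the origin gives a profitable point, a contradiction. Hence $w^*=0$.

If $r^*<1$, take $x\in(r^*,1)$ and $y$ slightly above $ax$. Then $J<1/2$ and $\kappa^*<1$, so this point is profitable. Hence $r^*=1$. As the subsequence was arbitrary, $U/\bar u\to1$.

**Step 4: $w\to0$.** Suppose $w\ge w_0>0$ along a subsequence. Set $\beta=1+w/(4L)$. Eventually $R\le2\rho L$, and $\{m>r\}$ is negligible by Step 3. So (10) and (11) give

$$\Phi_\beta\ge\rho w/2-o(\rho)\qquad\text{and}\qquad\Phi_1\le\rho w+o(\rho).\tag{12}$$

Let $\epsilon=\min\{1/2,w_0/6\}$. Since $\kappa^*(1,a)=1$, there is a neighborhood $\mathcal O$ of $(1,a)$ on which, for large $L$,

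$$|\kappa-1|\le\epsilon\qquad\text{and}\qquad\theta-m-2/L\ge(1-a)L/2.$$

The part of $\{\theta>s\}$ outside $\mathcal O$ is negligible.

Take a point of $\mathcal O$ with $\theta>s$ and $\psi_\beta>0$. There $0<1-\kappa\le\epsilon$ and $\theta-r\ge w/\epsilon$. Let $\theta'=\theta-4/L$. For large $L$ we have $\theta'>s$ and $\kappa(\theta',m)\le\kappa(\theta,m)$. Therefore

$$\psi_1(\theta',m)-\psi_\beta(\theta,m)\ge(\beta-1)(\theta-r)\kappa-\frac4L(1-\kappa)\ge\frac{w^2}{8\epsilon L}-\frac{4\epsilon}L\ge0.$$

Moreover,

$$\frac{f_m(\theta')}{f_m(\theta)}=\exp\Big(\frac{4(\theta-m-2/L)}{(1-a)L}\Big)\ge e^2.$$

Changing variables from $\theta$ to $\theta'$ gives $\Phi_1\ge e^2\Phi_\beta-o(\rho)$. Since $e^2/2>1$ and $w\ge w_0$, this contradicts (12). Hence $V=w/\delta\to0$. ∎
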